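\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Odd-base Cantor measures have no Fourier frame]{A short proof that odd-base Cantor measures have no Fourier frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{28A80, 42C15}
\keywords{Fourier frames, Cantor measure, Rademacher functions}

\begin{abstract}
We give a short proof of the theorem of de Dios Pont, Liehr and Taylor, and of Fu, Song and Wang, that Cantor measures with an odd base $b>1$ have no Fourier frame. It rests on two facts: changing one digit is a translation, and $1+z$ divides $1+z^b$. No formula for the Fourier transform of the measure is needed.
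\end{abstract}

\maketitle

\section{Introduction and result}

\subsection{}
Let $\mu$ be a Borel probability measure on $\R$. For $f\in L^2(\mu)$ we write
$$
        \wh f(\lambda)=\int_\R f(x)e^{-2\pi i\lambda x}\,d\mu(x),
$$
and for $f=1$ we denote this function by $\wh\mu$. The exponentials with frequencies in a countable set $\Lambda\subset\R$ form a \emph{Fourier frame} for $L^2(\mu)$ if, for some $0<A\le B<\infty$,
\begin{equation}\label{eq:frame}
        A\|f\|_{L^2(\mu)}^2
        \le\sum_{\lambda\in\Lambda}|\wh f(\lambda)|^2
        \le B\|f\|_{L^2(\mu)}^2,
        \qquad f\in L^2(\mu).
\end{equation}
An orthonormal basis of exponentials is a special case, and a measure that has one is called \emph{spectral}.

\subsection{}
Jorgensen and Pedersen \cite{JP} showed that the Cantor measure $\mu_b$ with base $b$, defined in Section~\ref{sec:prelim}, is spectral for even $b$ and is not spectral for odd $b$. Strichartz \cite{Str} asked whether the middle third Cantor measure $\mu_3$ has at least a Fourier frame. Non-spectrality does not decide this, since Lai and Wang \cite{LW} found non-spectral fractal measures with Fourier frames. The question was answered in 2026 by de Dios Pont, Liehr and Taylor \cite{DLT} and, independently, by Fu, Song and Wang \cite{FSW}.

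\begin{theorem}\label{thm:main}
For every odd integer $b>1$, the space $L^2(\mu_b)$ has no Fourier frame.
\end{theorem}

This note gives a simpler, self-contained proof. The idea is as follows. Measure the size of a signed measure by the $\ell^2(\Lambda)$ norm of its Fourier transform, and let $r_n=\pm1$ record the $n$-th digit. For large $n$, the translation $\tau$ by $2b^{-n}$ hardly moves $\mu_b$, and this forces it to send $r_n\mu_b$ almost to its negative. As $b$ is odd, $\tau^b$ does the same. But $r_n\mu_b$ is the sum of a measure and its image under $\tau^b$, and such a sum is orthogonal to everything that $\tau^b$ negates. So $r_n\mu_b$ is almost orthogonal to itself, which the lower frame bound forbids.

\subsection{}
There are two earlier methods. The proof in \cite{DLT} uses Haar bases to turn \eqref{eq:frame} into sampling inequalities on the circle, tests these on polynomials of Riesz product type, and compares the outcome with the product formula for $|\wh{\mu_b}|^2$. The proof in \cite{FSW} divides the Fourier transforms of Walsh functions by $\wh{\mu_b}$. It then treats the zeros of the denominator separately, follows the poles of the quotients from one scale to the next, and estimates their large and small values by a truncation. Fu and Wang \cite{FW} shortened the truncation step and extended this method to $N$ consecutive digits; see also Wang and Tang \cite{WT}. For obstructions caused by overlaps, see \cite{WT,Wang}.

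We keep the overall plan of \cite{DLT,FSW}, which sets the lower frame bound at scale $n$ against dominated convergence with majorant $|\wh{\mu_b}|^2$. The test functions also have precedents: $r_n$ is used in \cite{FSW}, and the two test polynomials of \cite{DLT}, carried back to the Cantor set, are multiples of the functions $r_n$ and $g_n$ below. The Cauchy--Schwarz inequality plays a related role in \cite{DLT}, and identity \eqref{eq:first} is the quotient formula of \cite{FSW} with its denominator cleared. The idea of comparing a piece of a measure with its translate appears in the work of Dutkay and Lai \cite{DL}.

The simplification is the pointwise inequality of Proposition~\ref{prop:key}. It is obtained from two translation identities, holds at every frequency, and replaces all of the intermediate steps listed above. The appendix, which is not needed for Theorem~\ref{thm:main}, shows that the same few lines recover the more general theorems of \cite{FSW,FW}.

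\subsection{Usage of Large Language Models}
The argument and the text of this note were produced by a large language model. Unlike the proof in \cite{DLT}, this one has not been formalized.

\section{Preliminaries}\label{sec:prelim}

Let $b>1$ be odd. Give $\Omega=\{0,1\}^{\N}$ the uniform product measure $\nu$, and put
$$
        \Phi(\omega)=\sum_{j=1}^\infty\frac{2\omega_j}{b^j}.
$$
The Cantor measure with base $b$ is the push-forward $\mu=\mu_b=\Phi_\#\nu$. Since $b\ge3$, we have $b^{-k}>\sum_{j>k}b^{-j}$ for all $k$, so the continuous map $\Phi$ is injective. It is therefore a homeomorphism of the compact space $\Omega$ onto the Cantor set $\Phi(\Omega)$, and we may regard the digits $\omega_j$ as Borel functions on that set.

\begin{lemma}\label{lem:flip}
Let $h$ be a bounded Borel function on the Cantor set that does not depend on the digit $\omega_j$, and let $h_d=h\one_{\{\omega_j=d\}}$ for $d\in\{0,1\}$. Then
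$$
        \wh{h_1}(\lambda)=e^{-4\pi i\lambda/b^j}\,\wh{h_0}(\lambda),
        \qquad \lambda\in\R.
$$
\end{lemma}

\begin{proof}
Flipping the $j$-th digit preserves $\nu$ and $h$. It maps $\{\omega_j=0\}$ onto $\{\omega_j=1\}$, and on the first of these sets it adds $2b^{-j}$ to $\Phi$. Make this change of variables in the integral defining $\wh{h_1}(\lambda)$.
\end{proof}

\section{Rademacher functions on Cantor sets}

For $n\ge2$ and $\lambda\in\R$ let
$$
        r_n=(-1)^{\omega_n},\qquad
        g_n=r_n\one_{\{\omega_{n-1}=0\}},\qquad
        z_n(\lambda)=e^{-4\pi i\lambda/b^n}.
$$
Thus $\|r_n\|_{L^2(\mu)}=1$ and $\|g_n\|_{L^2(\mu)}\le1$.

\begin{proposition}\label{prop:key}
For every $n\ge2$ we have, everywhere on $\R$,
\begin{equation}\label{eq:key}
        |\wh{r_n}|^2\le b\,|1-z_n|\,|\wh\mu|\,|\wh{g_n}|.
\end{equation}
\end{proposition}

\begin{proof}
Write $z=z_n$ and $u=\one_{\{\omega_n=0\}}$. Lemma~\ref{lem:flip} with $j=n$ and $h=1$ gives $\wh\mu=(1+z)\wh u$ and $\wh{r_n}=(1-z)\wh u$, so that
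\begin{equation}\label{eq:first}
        (1+z)\,\wh{r_n}=(1-z)\,\wh\mu.
\end{equation}
The same lemma with $j=n-1$ and $h=r_n$ gives
\begin{equation}\label{eq:second}
        \wh{r_n}=(1+z^b)\,\wh{g_n}.
\end{equation}
Because $b$ is odd, $1+z^b=(1+z)(1-z+\dots+z^{b-1})$, and hence $|1+z^b|\le b|1+z|$. Using \eqref{eq:second}, this bound, and \eqref{eq:first} in turn, we find
\[
        |\wh{r_n}|^2
        =|1+z^b|\,|\wh{r_n}|\,|\wh{g_n}|
        \le b\,|1+z|\,|\wh{r_n}|\,|\wh{g_n}|
        =b\,|1-z|\,|\wh\mu|\,|\wh{g_n}|.\qedhere
\]
\end{proof}

\section{The contradiction argument}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that \eqref{eq:frame} holds. Sum \eqref{eq:key} over $\Lambda$ and apply the Cauchy--Schwarz inequality. The lower frame bound for $r_n$ and the upper frame bound for $g_n$ give
$$
        A\le\sum_{\lambda\in\Lambda}|\wh{r_n}(\lambda)|^2
        \le b\sqrt B\,
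        \Bigl(\sum_{\lambda\in\Lambda}|1-z_n(\lambda)|^2\,|\wh\mu(\lambda)|^2\Bigr)^{1/2}.
$$
Each term of the last sum tends to $0$ as $n\to\infty$, since $z_n(\lambda)\to1$. It is also at most $4|\wh\mu(\lambda)|^2$, which is summable over $\Lambda$ by \eqref{eq:frame} with $f=1$. By dominated convergence the right-hand side tends to $0$, contradicting $A>0$.
\end{proof}

\section{Appendix: more digits and frame measures}

A positive Borel measure $\Gamma$ on $\R$ is a \emph{frame measure} for $\mu$ if \eqref{eq:frame} holds with the sum replaced by $\int_\R|\wh f|^2\,d\Gamma$; see \cite{DHW}. This covers Fourier frames with weights or with repeated frequencies.

\begin{theorem}\label{thm:general}
Let $N,b\ge2$ be integers with $N\nmid b$. Let $(a_j)$ be a summable sequence of positive numbers such that $\omega\mapsto\sum_j a_j\omega_j$ is injective on $\{0,\dots,N-1\}^{\N}$, and let $\mu$ be the push-forward of the uniform product measure under this map. If for infinitely many $n$ there is an index $k$ with $a_k=ba_n$, then $\mu$ has no frame measure.
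\end{theorem}

\begin{proof}
Take such a pair $n,k$, and note that $k\ne n$. Put $\zeta=e^{2\pi i/N}$, $M(w)=1+w+\dots+w^{N-1}$, and
$$
        r_n=\zeta^{\omega_n},\qquad
        g_n=r_n\one_{\{\omega_k=0\}},\qquad
        u=\one_{\{\omega_n=0\}},\qquad
        z=e^{-2\pi i\lambda a_n}.
$$
Changing the $j$-th digit from $0$ to $d$ is a measure-preserving translation by $da_j$. Arguing as in Lemma~\ref{lem:flip} and summing over $d$, we get
$$
        \wh\mu=M(z)\,\wh u,\qquad
        \wh{r_n}=M(\zeta z)\,\wh u,\qquad
        \wh{r_n}=M(z^b)\,\wh{g_n}.
$$
Since $(1-\zeta z)M(\zeta z)=1-z^N=(1-z)M(z)$, the first two identities give $(1-\zeta z)\wh{r_n}=(1-z)\wh\mu$. Since $N\nmid b$, the polynomial $M(w^b)$ vanishes at $w=\zeta^{-1}$, so $|M(z^b)|\le K|1-\zeta z|$ with $K$ depending only on $N$ and $b$. Therefore
$$
        |\wh{r_n}|^2
        =|M(z^b)|\,|\wh{r_n}|\,|\wh{g_n}|
        \le K\,|1-z|\,|\wh\mu|\,|\wh{g_n}|.
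$$
We have $|r_n|=1$, $|g_n|\le1$ and $a_n\to0$. The argument of Section~\ref{sec:end} now applies along the admissible $n$, with integrals against a frame measure in place of sums over $\Lambda$.
\end{proof}

The choice $a_j=\rho^j$, with $0<\rho<1/N$ and $\rho^{-m}=b$ for some integer $m\ge1$, gives \cite[Theorem~1.1]{FW}. For $N=2$ it gives \cite[Theorem~1.1]{FSW}, after an affine change of variable.

\begin{thebibliography}{99}

\bibitem{DLT}
J.~de Dios Pont, L.~Liehr and M.~A. Taylor,
\emph{Cantor measures with odd base do not admit Fourier frames},
arXiv:2607.08656, 2026.

\bibitem{DHW}
D.~E. Dutkay, D.~Han and E.~Weber,
\emph{Continuous and discrete Fourier frames for fractal measures},
Trans. Amer. Math. Soc. \textbf{366} (2014), 1213--1235.

\bibitem{DL}
D.~E. Dutkay and C.-K. Lai,
\emph{Uniformity of measures with Fourier frames},
Adv. Math. \textbf{252} (2014), 684--707.

\bibitem{FSW}
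X.-Y. Fu, Z.-J. Song and W.-J. Wang,
\emph{A Walsh-quotient obstruction for Fourier frames on odd reciprocal-power Bernoulli convolutions},
arXiv:2607.10547, 2026.

\bibitem{FW}
X.-Y. Fu and W.-J. Wang,
\emph{Nonexistence of frame measures for separated uniform consecutive-digit Bernoulli convolutions},
arXiv:2608.19676, 2026.

\bibitem{JP}
P.~E.~T. Jorgensen and S.~Pedersen,
\emph{Dense analytic subspaces in fractal $L^2$-spaces},
J. Anal. Math. \textbf{75} (1998), 185--228.

\bibitem{LW}
C.-K. Lai and Y.~Wang,
\emph{Non-spectral fractal measures with Fourier frames},
J. Fractal Geom. \textbf{4} (2017), 305--327.

\bibitem{Str}
R.~S. Strichartz,
\emph{Mock Fourier series and transforms associated with certain Cantor measures},
J. Anal. Math. \textbf{81} (2000), 209--238.

\bibitem{Wang}
W.-J. Wang,
\emph{Frame measure rigidity and fiber entropy for homogeneous self-similar measures},
arXiv:2611.14002, 2026.

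\bibitem{WT}
Z.~Wang and W.~Tang,
\emph{Entropy and frame measures for self-similar measures},
arXiv:2611.09190, 2026.

\end{thebibliography}

\end{document}
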